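\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Recurrent Entire Solutions]{Nonexistence of Recurrent Entire Solutions of Reaction-Diffusion Equations in Radial Symmetry and on the Half Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded solutions of $u_t=\Delta u+f(u)$ in $\R^N$, for arbitrary $N$ and $f\in C^1$.
(1) In a fixed ball and a time interval of length $T$, a radial solution dissipates at most $C\sqrt T(\log T)^{5/2}$ energy, and the exponent $1/2$ is optimal. Hence its $\omega$-limit set contains a stationary solution, and so does its $\alpha$-limit set if it is entire. This extends a theorem of Gallay and Slijep\v{c}evi\'c from $N\le2$ to radial solutions in every dimension.
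(2) On the half line we determine exactly which nonnegative drifts allow recurrent entire solutions.
(3) In every dimension, a bounded time-periodic solution, radial or not, is stationary.
\end{abstract}

\maketitle

\section{Introduction}
Let $f\in C^1(\R)$ and consider the equation
\begin{equation}\label{eq}
u_t=\Delta u+f(u),\qquad x\in\R^N .
\end{equation}
The $\omega$-limit set $\omega(u)$ of a bounded solution is the set of its limits in $L^\infty_{loc}$ along sequences $t_n\to\infty$. It is made up of orbits of {\it entire solutions}, that is, solutions defined for all $t\in\R$. For an entire solution, $\alpha(u)$ is defined in the same way with $t_n\to-\infty$.

For Fisher-KPP nonlinearities the positive entire solutions are well understood. Lou, Lu and Morita \cite{LLM} constructed two types of them on the half line. Both leave the zero state and converge to the positive stationary solution, and the authors asked how far such orbits describe the global dynamics. In the whole space, the conjectural description of Hamel and Nadirashvili \cite{HN} was recently proved by Guo, Wang and Zhou \cite{GWZ}. For general $f$ the dynamics is much richer: even for $N=1$, the set $\omega(u)$ may contain nonstationary entire solutions (see \cite{ER} and the survey \cite{P1}). The basic question is then whether $\omega(u)$ and $\alpha(u)$ must contain {\it some} stationary solution, or whether a solution can stay in motion forever.

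Gallay and Slijep\v{c}evi\'c \cite{GS1,GS2} answered this question for $N\le2$. They showed that the energy entering a fixed ball up to time $T$ is $O(\sqrt T)$ if $N=1$ and $O(T/\log T)$ if $N=2$. For $N\ge3$ their bound is $O(T)$, which gives no information, and they found time-periodic solutions for certain $x$-dependent nonlinearities. The results we know for $N\ge3$ need further hypotheses, even in radial symmetry. Du and Pol\'a\v{c}ik \cite{DP} treated nonnegative data with compact support. Pol\'a\v{c}ik proved quasiconvergence for radial data with a stable limit at infinity \cite{P3}, and excluded radial time-periodic solutions for generic $f$ \cite{P2}.

Our main result settles the radial case with no assumption on the dimension, the nonlinearity or the data. We call a bounded entire solution {\it recurrent} if the closure of its time translates, in the locally uniform topology, is a minimal set. Periodic and almost periodic solutions are recurrent.

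\begin{thm}\label{thm:I}
Let $N\ge1$, $f\in C^1(\R)$, and let $u$ be a bounded radial solution of \eqref{eq} for $t>0$. For each $\rho>0$ there is a constant $C$, depending only on $N$, $f$, $\rho$ and $\sup|u|$, such that
\begin{equation}\label{main}
\int_1^T\!\!\int_{B_\rho}u_t^2\,dx\,dt\le C\sqrt T\,(\log T)^{5/2}\qquad\mbox{for } T\ge2 .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $\omega(u)$ contains a stationary solution. The time that $u$ spends up to time $T$ outside a given $L^\infty_{loc}$-neighborhood of the set of stationary solutions is $O(\sqrt T(\log T)^{5/2})$.
\item[(ii)] If $u$ is a bounded radial entire solution, then $\alpha(u)$ contains a stationary solution. If $u$ is also recurrent, then it is stationary.
\item[(iii)] For $N\ge2$ and $f(u)=u-u^3$, there are a bounded radial solution and $\rho,c>0$ such that the left side of \eqref{main} is at least $c\sqrt T/\log T$ for all large $T$.
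\end{itemize}
\end{thm}

Up to a logarithm, the one-dimensional rate of \cite{GS2} thus holds in all dimensions. The rate \eqref{main} is new also for $N=2$.

The radial equation is a problem on the half line with the drift $(N-1)/r$. To see which property of this drift matters, consider
\begin{equation}\label{p}
\left\{\begin{array}{ll}
u_t=u_{xx}+\beta(x)u_x+f(x,u), & x>0,\\
u(0,t)=0. &
\end{array}\right.
\end{equation}
We call $f(x,u)$ {\it admissible} if $f$ and $f_u$ are continuous, and bounded on every set where $u$ is bounded.

\begin{thm}\label{thm:II}
Let $\beta\ge0$ be bounded and continuous, and put $\bar\beta:=\liminf_{R\to\infty}\frac1R\int_0^R\beta\,dx$.
\begin{itemize}
\item[(i)] If $\bar\beta=0$ and $f$ is admissible, then every bounded solution of \eqref{p} satisfies $\int_1^T\int_0^\rho u_t^2\,dx\,dt=o(T)$ for each $\rho>0$. The set $\omega(u)$ contains a stationary solution, and so does $\alpha(u)$ if $u$ is entire. Every recurrent entire solution is stationary.
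\item[(ii)] If $\bar\beta>0$, then for some admissible $f$ the problem \eqref{p} has a bounded time-periodic solution which is not stationary.
\end{itemize}
\end{thm}

So the borderline is exponential growth of the volume element $\exp\int_0^x\beta$, whereas the method of \cite{GS1,GS2} stops at the volume element $r$ of the plane. For periodic solutions no symmetry is needed.

\begin{thm}\label{thm:III}
Let $N\ge1$ and let $f(x,u)$ be admissible on $\R^N\times\R$. Then every bounded time-periodic solution of $u_t=\Delta u+f(x,u)$ in $\R^N$ is stationary.
\end{thm}

This removes both the radial symmetry and the genericity assumption from \cite{P2}. It also shows that the periodic examples of \cite{GS1} must lie outside the class of bounded solutions with admissible nonlinearities.

Theorems \ref{thm:I} and \ref{thm:II} rest on one estimate for the energy flux through a point $x$. This flux is an integral over the plane of stationary solutions $\varphi$. The integrand is the net number of zeros of $u-\varphi$ that pass through $x$. Gallay and Slijep\v{c}evi\'c derive a Riccati inequality for the flux itself, and its coefficient degenerates like $r^{1-N}$. We look instead at the area $A(k)$ of the set of those $\varphi$ for which at least $2k$ zeros pass. We derive a Riccati inequality for $\sum_k\log(1+A(k)/\eta)$, in which the volume enters only through its logarithm.

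Several ingredients have earlier sources. Measures invariant under the stationary equation underlie the Lyapunov functionals of Zelenyak \cite{Z} and Matano \cite{M}. For the zero number see \cite{A}, and for its use on unbounded domains in an ergodic setting see \cite{S}. Lemma \ref{lem:zeros} uses the argument of Landis \cite{L} for thin domains.

Section 2 describes the plane of stationary solutions. Section 3 contains the flux estimate. In section 4 we deduce Theorems \ref{thm:I} and \ref{thm:II}, and in section 5 we prove Theorem \ref{thm:III}.

\section{Stationary Solutions and Their Tangencies}
In sections 2 and 3, $u$ is a solution of
\begin{equation}\label{loc}
u_t=u_{xx}+\beta(x)u_x+f(x,u),\qquad x>-2,\ t>-2 ,
\end{equation}
and no boundary condition is imposed. We assume that $\beta$, $f$, $f_u$ are continuous and that $u$, $\beta$, $f$, $f_u$ are bounded by a number $M_0$. For admissible $f$ this is achieved by changing $f$ outside the range of $u$. The letters $C,c$ denote positive constants depending only on $M_0$.

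Interior $L^p$ estimates, applied to $u$ and to its difference quotients in $t$, show that $u_t,u_x,u_{xx},u_{xt}$ are continuous. They also give $M=M(M_0)\ge1$ with
$$
|u|,\ |u_x|,\ |u_t|<M\qquad\mbox{for } x,t\ge-1 .
$$
Put $m(x):=\exp\int_0^x\beta$. The values of $m$ on an interval of length $3$ are comparable.

\medskip
{\rm (I)} {\bf The plane of stationary solutions.}
Let $\cP$ be the set of all solutions of
$$
\varphi''+\beta(x)\varphi'+f(x,\varphi)=0,\qquad x>-2 .
$$
For each $x$, the pair $(a,b)=(\varphi(x),\varphi'(x))$ gives coordinates on $\cP$. The change of coordinates from $x$ to $x'$ is a $C^1$ diffeomorphism, with Lipschitz constant at most $C$ when $|x-x'|\le3$. By Liouville's formula the measure
$$
d\varphi:=m(x)\,da\,db
$$
does not depend on $x$. We write $|E|$ for this measure if $E\subset\cP$, and for the Lebesgue measure if $E\subset\R$.

There is $h_0=h_0(M_0)\in(0,1]$ such that, for $0<h\le h_0$ and measurable $P,P'\subset\R$,
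\begin{equation}\label{two}
\big|\{\varphi:\ \varphi(x)\in P,\ \varphi(x+h)\in P'\}\big|\le \frac{2m(x)}{h}\,|P|\,|P'| .
\end{equation}
Indeed, $\partial\varphi(x+h)/\partial b$ solves the linearized equation with data $(0,1)$ at $x$, so it is at least $h/2$ for small $h$. Now integrate first in $b$.

\medskip
{\rm (II)} {\bf Tangencies.}
Let $\Phi(x,t)\in\cP$ be the stationary solution whose coordinates at $x$ are $(u(x,t),u_x(x,t))$. We call $(x,t)$ a {\it tangency} of $\varphi$ if $\Phi(x,t)=\varphi$, that is, if $x$ is a multiple zero of $u(\cdot,t)-\varphi$.

The map $\Phi$ is $C^1$. In the coordinates at $x$, equation \eqref{loc} gives $\partial_x\Phi=(0,u_t)$ and $\partial_t\Phi=(u_t,u_{xt})$. So the Jacobian of $\Phi$ has modulus $mu_t^2$. By the area formula, for measurable $H\ge0$,
\begin{equation}\label{area}
\iint H\,m\,u_t^2\,dx\,dt=\int_{\cP}\ \sum_{\Phi(x,t)=\varphi}H(x,t)\,d\varphi .
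\end{equation}

The next lemma says that very few stationary solutions meet $u$ many times.

\begin{lem}\label{lem:zeros}
Let $t_0\ge0$, and let $i\ge0$ and $n\ge2$ be integers. The set of $\varphi\in\cP$ such that $u(\cdot,t_0)-\varphi$ has at least $n$ zeros in $[i,i+1]$ has measure at most $Cm(i)\exp(-cn^{1/3})$.
\end{lem}

\begin{proof}
Let $\varphi$ be in this set and put $v:=u-\varphi$. By Rolle's theorem, $\varphi=u$ at one point of $[i,i+1]$ and $\varphi'=u_x$ at another. Since $f$ and $\beta$ are bounded, $|\varphi|+|\varphi'|\le C$ on $[i-1,i+2]$. This proves the lemma for bounded $n$, so we assume that $n$ is large. We may also assume that all zeros of $v(\cdot,t_0)$ are simple, because the curve $\Phi(\cdot,t_0)$ has measure zero.

In $Q:=(i-1,i+2)\times(t_0-1,t_0]$ we have $|v|\le C$ and $v_t=v_{xx}+\beta v_x+qv$ with $|q|\le M_0$. Any $n$ consecutive zeros bound $n-1$ intervals on which $v(\cdot,t_0)$ has alternating signs. These intervals lie in different components of $\{v\ne0\}\cap Q$. Otherwise two of them would be joined by an arc on which, say, $v>0$. The maximum principle in the region enclosed by this arc would then give $v\geq0$ on a negative interval between them.

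Hence one of the intervals, $J$, lies in a component $\Omega$ of area at most $3/(n-1)$. The function $w:=|v|\mathbf 1_\Omega$ is a weak subsolution of $w_t=w_{xx}+\beta w_x+M_0w$ in $Q$. We use the local boundedness of subsolutions \cite[Chapter VI]{Li}. On each cylinder $Q_\sigma=(x-\sigma,x+\sigma)\times(t-\sigma^2,t]\subset Q$ it gives
$$
w(x,t)\le C\Big(\sigma^{-3}\iint_{Q_\sigma}w^2\Big)^{1/2}\le C(\sigma^3n)^{-1/2}\sup_{Q_\sigma}w .
$$
Choose $\sigma=C'n^{-1/3}$ with $C'$ so large that the last factor in front of the supremum is at most $1/2$. Starting from a point of $J\times\{t_0\}$, we can iterate $\lfloor1/\sigma\rfloor$ times within $Q$. Thus $|v(\cdot,t_0)|\le\varepsilon:=C\exp(-cn^{1/3})$ on $J$.

At an extremum of $v(\cdot,t_0)$ in $J$ we also have $v_x=0$. Therefore, in the coordinates at $i$, the point $\varphi$ lies within distance $C\varepsilon$ of the curve $\Phi([i,i+1],t_0)$. This curve has length at most $C$, and the lemma follows.
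\end{proof}

\section{The Energy Flux through a Point}
The aim of this section is the following estimate.

\begin{prop}\label{prop:flux}
Let $T>0$, let $R\ge1$ be an integer, and put $K:=\log\big(e+\int_0^Rm\,dx\big)$. Then
\begin{equation}\label{flux}
F:=\int_0^Tu_t(0,t)\,u_x(0,t)\,dt\le C\Big(\frac{TK}{R}+RK^4\Big).
\end{equation}
\end{prop}

Throughout the proof $T$ and $R$ are fixed, and only tangencies in $D:=[0,R]\times[0,T]$ are counted.

\subsection{A counting function}
Let $r\in[0,R]$. We call $a\in\R$ {\it transversal at $r$} if $a\notin\{u(r,0),u(r,T)\}$ and $u_t(r,t)\ne0$ on the set
$$
\mathcal T(r,a):=\{t\in[0,T]:\ u(r,t)=a\}.
$$
For each $r$, almost every $a$ is transversal by Sard's theorem, and then $\mathcal T(r,a)$ is finite. For such $a$ we define, with $\sgn0=0$,
$$
I_r(a,b):=\sum_{t\in\mathcal T(r,a)}\sgn u_t(r,t)\,\sgn\big(u_x(r,t)-b\big),\qquad I_r(\varphi):=I_r(\varphi(r),\varphi'(r)).
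$$
A simple zero of $u-\varphi$ moves with velocity $-u_t/(u_x-\varphi')$. So $I_r(\varphi)$ is the net number of zeros that cross $x=r$ from right to left.

The signs of $u_t$ alternate along $\mathcal T(r,a)$. Hence
\begin{equation}\label{outside}
|I_r(a,b)|\le1\quad\mbox{for }(a,b)\notin[-M,M]^2 .
\end{equation}
Integrating first in $b$, we obtain
\begin{equation}\label{FI}
\iint_{[-M,M]^2}I_0(a,b)\,da\,db=\int_\R\sum_{t\in\mathcal T(0,a)}2u_x\sgn u_t\,da=2F .
\end{equation}

We call $\varphi$ {\it regular} if $\varphi(0)$ is transversal at $0$, $\varphi\notin\Phi(\partial D)$, and $u_t\ne0$ at each tangency of $\varphi$. Almost every $\varphi$ is regular, and a regular $\varphi$ has finitely many tangencies. Let $\nu_r(\varphi)$ be the number of its tangencies on the line $x=r$. Let $z_r(\varphi,t)$ be the number of zeros of $u(\cdot,t)-\varphi$ in $[0,r]$. For regular $\varphi$ we set
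\begin{equation}\label{Z}
Z_r(\varphi):=I_0(\varphi)+z_r(\varphi,T)+2\sum_{x\le r}\nu_x(\varphi).
\end{equation}
This integer is nondecreasing in $r$.

\begin{lem}\label{lem:count}
If $\varphi$ is regular and $\varphi(r)$ is transversal at $r$, then
$$
Z_r(\varphi)=I_r(\varphi)+\nu_r(\varphi)+z_r(\varphi,0).
$$
\end{lem}

\begin{proof}
The case $r=0$ is trivial, so let $r>0$ and put $v:=u-\varphi$. At a tangency $(x_0,t_0)$ we have $v_{xx}=v_t=u_t\ne0$. Near it the zero set of $v$ is a graph $t=t(x)$ with $t'(x)=-(x-x_0)(1+o(1))$. So two zeros merge there and disappear.

Away from the tangencies, the zero set in $[0,r]\times[0,T]$ consists of finitely many arcs which are graphs over $t$. They meet the lateral sides transversally and avoid the corners. Orient them by increasing $t$. Each arc begins on $t=0$ or on a lateral side. It ends on $t=T$, on a lateral side, or at a tangency. Two arcs end at each tangency with $x<r$, and one ends at each tangency with $x=r$. Equating the numbers of beginnings and ends gives
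$$
z_r(\varphi,0)+I_r(\varphi)-I_0(\varphi)=z_r(\varphi,T)+2\sum_{x<r}\nu_x(\varphi)+\nu_r(\varphi).
$$
Adding $\nu_r(\varphi)$ to both sides proves the lemma.
\end{proof}

\subsection{Labels of the tangencies}
Let $\varphi$ be regular. We give its tangencies on the line $x=r$, in the order of time, the {\it labels}
$$
\lfloor Z_r(\varphi)/2\rfloor,\quad \lfloor Z_r(\varphi)/2\rfloor-1,\quad\dots,\quad \lfloor Z_r(\varphi)/2\rfloor-\nu_r(\varphi)+1 .
$$
By \eqref{Z}, different tangencies of $\varphi$ have different labels. Moreover, if a tangency with $r_0<x\le r_1$ has the label $k$, then
\begin{equation}\label{lab}
Z_{r_0}(\varphi)<2k\le Z_{r_1}(\varphi).
\end{equation}
By \eqref{area}, $\Phi(x,t)$ is regular for almost every $(x,t)\in D$ with $u_t\ne0$. We denote the label of such a point by $\lambda(x,t)$.

For $k\ge1$, let $P_k(r)$ be the set of all $a$, transversal at $r$, such that $I_r(a,b)\ge2k$ for some $b\notin\{u_x(r,t):t\in\mathcal T(r,a)\}$. These sets decrease as $k$ increases.

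\begin{lem}\label{lem:labels}
Let $g:\mathbb Z\to[0,\infty)$ be nondecreasing. Then, for almost every $r\in(0,R)$,
$$
\int_0^T\sqrt{g(\lambda(r,t))}\;|u_t(r,t)|\,dt\ \ge\ \sum_{k\ge1}\sqrt{g(k)}\;|P_k(r)| .
$$
\end{lem}

\begin{proof}
The $C^1$ map $(r,t)\mapsto(r,u(r,t))$ sends null sets to null sets. So for almost every $(r,a)$, the number $a$ is transversal at $r$ and $\Phi(r,t)$ is regular for every $t\in\mathcal T(r,a)$. Fix such a pair with $a\in P_{k_0}(r)$. We claim that there are distinct times $t_1,\dots,t_{k_0}\in\mathcal T(r,a)$ with $\lambda(r,t_k)\ge k$.

Let $b$ decrease from $+\infty$, and follow the values of the step function $I_r(a,\cdot)$ on its intervals of constancy. By \eqref{outside} it starts at a value at most $1$, and it reaches $2k_0$. For $k\le k_0$, let $b_k$ be the first jump point after which it is at least $2k$.

Suppose that exactly $j$ of the points $b_k$ are equal to $b$, namely those with indices $k-j+1,\dots,k$. Let $\varphi$ have the coordinates $(a,b)$ at $r$. The jump at $b$ is at least $2j-1$ and at most $2\nu_r(\varphi)$, so $\nu_r(\varphi)\ge j$. By Lemma \ref{lem:count},
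$$
2k\le I_r(a,b-0)\le I_r(\varphi)+\nu_r(\varphi)\le Z_r(\varphi).
$$
Thus $j$ of the tangencies of $\varphi$ on $x=r$ have labels at least $k,k-1,\dots,k-j+1$, respectively. Different values of $b$ give different times, and the claim follows.

Since $g$ is nondecreasing, we get
$$
\sum_{t\in\mathcal T(r,a)}\sqrt{g(\lambda(r,t))}\ge\sum_{k\ge1}\sqrt{g(k)}\,\mathbf 1_{P_k(r)}(a).
$$
Integration in $a$ completes the proof.
\end{proof}

\subsection{A logarithmic functional and the proof of Proposition \ref{prop:flux}}
Let $\cS$ be the set of all $\varphi$ such that $|\varphi(x)|,|\varphi'(x)|\le M$ for some $x\in[0,R]$. It contains $\Phi(D)$, and
$$
|\cS|\le C\sum_{i=0}^{R-1}m(i)\le Ce^K .
$$
Put $\eta:=e^{-K}$ and define
$$
A_r(k):=\big|\{\varphi\in\cS:\ Z_r(\varphi)\ge2k\}\big|,\qquad
y(r):=\frac1K\sum_{k\ge1}\log\Big(1+\frac{A_r(k)}{\eta}\Big).
$$
The function $y$ is nondecreasing. It is finite on $[0,R]$, because the three terms in \eqref{Z} are integrable over $\cS$. This follows, respectively, from \eqref{outside} and $\int\#\mathcal T(0,a)\,da\le MT$, from Lemma \ref{lem:zeros}, and from \eqref{area}.

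By \eqref{outside} and \eqref{FI}, we have $A_0(k)\le4M^2$ and $\sum_{k\ge1}A_0(k)\ge F-2M^2$. The concavity of the logarithm gives
\begin{equation}\label{y0}
y(0)\ge\frac{\log(1+4M^2/\eta)}{4M^2K}\sum_{k\ge1}A_0(k)\ge\frac{F-2M^2}{4M^2}.
\end{equation}

\begin{lem}\label{lem:step}
Let $0<h\le h_0$ and $0\le r_0<r_1=r_0+2h\le R$. Put $d:=K\,(y(r_1)-y(r_0))$. Then
\begin{equation}\label{step}
y(r_0)\le C_1\Big(RK^4+d+\frac{\sqrt{Td}}{h}\Big),
\end{equation}
where $C_1$ depends only on $M_0$.
\end{lem}

\begin{proof}
Write $A:=A_{r_0}$ and $B:=A_{r_1}$. Define $g(k):=1/(B(k)+\eta)$ for $k\ge1$ and $g(k):=0$ for $k\le0$. This function is nondecreasing. Since $1-s\le\log(1/s)$,
\begin{equation}\label{s1}
\sum_{k\ge1}g(k)\big(B(k)-A(k)\big)\le\sum_{k\ge1}\log\frac{B(k)+\eta}{A(k)+\eta}=d .
\end{equation}
Put $z(\varphi):=z_R(\varphi,0)$ and
$$
E_k:=\{\varphi\in\cS:\ Z_{r_0}(\varphi)-z(\varphi)\ge2k\}.
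$$

{\it Step 1. The sets $E_k$ force growth.} Each label occurs at most once for a given $\varphi$. So \eqref{area}, \eqref{lab} and \eqref{s1} give
$$
\int_{r_0}^{r_1}\!\!\int_0^Tg(\lambda)\,m\,u_t^2\,dt\,dr\le\sum_{k\ge1}g(k)\big(B(k)-A(k)\big)\le d .
$$
Let $p(r):=\sum_{k\ge1}\sqrt{g(k)}\,|P_k(r)|$. By the Cauchy-Schwarz inequality in $t$ and Lemma \ref{lem:labels},
\begin{equation}\label{s2}
Td\ge\int_{r_0}^{r_1}m\,p^2\,dr\ge c\int_{r_0}^{r_0+h}m(r)\,p(r)\,p(r+h)\,dr .
\end{equation}

Fix $r\in[r_0,r_1]$. Almost every $\varphi\in E_k$ is regular, has $\varphi(r)$ transversal at $r$, and has $\nu_r(\varphi)=0$. For such $\varphi$, Lemma \ref{lem:count} gives $I_r(\varphi)\ge Z_{r_0}(\varphi)-z(\varphi)\ge2k$, and so $\varphi(r)\in P_k(r)$. Using this at $r$ and at $r+h$, we obtain from \eqref{two}
$$
m(r)\,|P_k(r)|\,|P_k(r+h)|\ge\frac h2\,|E_k|\qquad(r_0\le r\le r_0+h).
$$
The Cauchy-Schwarz inequality in $k$ then yields
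$$
m(r)\,p(r)\,p(r+h)\ge\frac h2\Big(\sum_{k\ge1}\sqrt{g(k)|E_k|}\Big)^2 .
$$
Since $g(k)|E_k|\le1$, we conclude from \eqref{s2} that
\begin{equation}\label{s3}
\sum_{k\ge1}g(k)|E_k|\le\frac{C\sqrt{Td}}{h}.
\end{equation}

{\it Step 2. The zeros at $t=0$.} For a given $\varphi$, at most $z(\varphi)$ integers $k$ satisfy $Z_{r_0}-z<2k\le Z_{r_0}$. For each of them, $g(k)\le G(\varphi):=g(\lfloor Z_{r_1}(\varphi)/2\rfloor)$. Hence
$$
\sum_{k\ge1}g(k)\big(A(k)-|E_k|\big)\le\int_{\cS}z\,G\,d\varphi .
$$
We have $G\le1/\eta$ and
$$
\int_{\cS}G\,d\varphi=\sum_{k\ge1}\frac{B(k)-B(k+1)}{B(k)+\eta}\le\log\Big(1+\frac{|\cS|}\eta\Big)\le CK .
$$
Take an integer $n_0\le CK^3$ so large that the bound of Lemma \ref{lem:zeros}, summed over $n>n_0$, is at most $Cm(i)e^{-2K}$. Summing over the $R$ unit intervals gives
$$
\int_{\cS}(z-Rn_0)_+\,d\varphi\le Ce^{-2K}\sum_{i=0}^{R-1}m(i)\le C\eta .
$$
Therefore
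\begin{equation}\label{s4}
\sum_{k\ge1}g(k)\big(A(k)-|E_k|\big)\le CRn_0K+C\le CRK^4 .
\end{equation}

{\it Step 3.} For $0\le s\le|\cS|/\eta$ we have
$$
\log(1+s)\le\big(1+\log(1+s)\big)\frac s{1+s}\le CK\frac s{1+s}.
$$
With $s=B(k)/\eta$ this gives $y(r_0)\le y(r_1)\le C\sum_kg(k)B(k)$. The last sum is the sum of the left sides of \eqref{s1}, \eqref{s3} and \eqref{s4}. This proves \eqref{step}.
\end{proof}

\noindent{\it Proof of Proposition \ref{prop:flux}}.
If $y(0)\le2C_1RK^4$, then \eqref{flux} follows from \eqref{y0}. Assume the contrary.

Let $Y\ge y(0)$ and $h:=\min\{h_0,\sqrt{T/Y}\}$, so that $h^2Y^2/T\le Y$. If $y(r)\ge Y$ and $r+2h\le R$, then \eqref{step} gives
$$
y(r+2h)-y(r)\ge\frac cK\min\Big\{Y,\frac{h^2Y^2}T\Big\}=\frac{c\,h^2Y^2}{KT}.
$$
Note that $KT/(h^2Y)\ge1$. So, as long as we stay in $[0,R]$, the function $y$ passes from $Y$ to $2Y$ in at most $CKT/(h^2Y)$ steps of length $2h$. Their total length is at most
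$$
\frac{CKT}{hY}\le CK\Big(\frac TY+\sqrt{\frac TY}\Big).
$$
Apply this with $Y=2^jy(0)$, $j=0,1,2,\dots$. The lengths form a convergent series. Since $y(R)$ is finite, the sum of this series must exceed $R$. Thus
$$
R\le CK\Big(\frac T{y(0)}+\sqrt{\frac T{y(0)}}\Big),\qquad\mbox{and so}\qquad y(0)\le CT\Big(\frac KR+\frac{K^2}{R^2}\Big).
$$
Finally, $K\le CR$ because $\beta$ is bounded. Now \eqref{flux} follows from \eqref{y0}. \hfill$\Box$

\section{Radial Solutions and Solutions on the Half Line}
From now on, constants may depend on the data named in the theorems.

\subsection{The upper bounds}
\ \smallskip

\noindent{\it Proof of \eqref{main} and of Theorem \ref{thm:I} {\rm(i)}, {\rm(ii)}}.
We may assume that $\rho\ge3$. Write $u=u(r,t)$ with $r=|x|$. Parabolic estimates bound $\nabla u$ and $u_t$ for $t\ge1$. Multiplying \eqref{eq} by $u_t$ and integrating gives
\begin{equation}\label{energy}
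\int_1^T\!\!\int_{B_\rho}u_t^2\,dx\,dt\le C+|\partial B_\rho|\int_2^{T}u_t(\rho,t)\,u_r(\rho,t)\,dt .
\end{equation}
The function $u(\rho+x,2+t)$ solves \eqref{loc} with $\beta(x)=(N-1)/(\rho+x)$. Here $m(x)=(1+x/\rho)^{N-1}$, so $K\le C\log(R+1)$. Proposition \ref{prop:flux} with $R=\lceil\sqrt T(\log T)^{-3/2}\rceil$ now gives \eqref{main}.

Let $\mathcal V$ be a neighborhood of the set of stationary solutions. There are $\rho,\delta>0$ such that
$$
u(\cdot,t)\notin\mathcal V\ \mbox{ and }\ t\ge2\quad\Longrightarrow\quad\int_{t-1}^t\int_{B_\rho}u_t^2\ge\delta .
$$
Otherwise, by parabolic estimates, some sequence $u(\cdot,t_j)\notin\mathcal V$ would converge to a stationary solution. So the set of $t\in[2,T]$ with $u(\cdot,t)\notin\mathcal V$ has measure at most $\delta^{-1}\int_1^T\int_{B_\rho}u_t^2$.

The right side of \eqref{main} is $o(T)$. Hence there are $t_j\to\infty$ with $\int_{t_j-j}^{t_j+j}\int_{B_j}u_t^2\le1/j$. A subsequence of $u(\cdot,t_j+\cdot)$ converges to a time-independent entire solution. This proves (i).

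If $u$ is entire, we apply \eqref{main} to $u(\cdot,\cdot-T)$. The constant does not depend on $T$, so the same argument works with $t_j\to-\infty$. A minimal set that contains a stationary solution consists of that solution alone. This proves (ii). \hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{thm:II}}.
Put $m(x):=\exp\int_0^x\beta$.

(i) Let $\rho\ge2$. Multiply the equation by $mu_t$ and integrate over $(0,\rho)$. There is no boundary term at $x=0$, so the analogue of \eqref{energy} holds. We apply Proposition \ref{prop:flux} to $u(\rho+x,2+t)$. Since $m$ is nondecreasing, the number $K=K(R)$ is at most $\log(e+R)+\int_\rho^{\rho+R}\beta$. For each integer $R$ we obtain
$$
\limsup_{T\to\infty}\frac1T\int_1^T\!\!\int_0^\rho u_t^2\,dx\,dt\le\frac{CK(R)}R ,
$$
uniformly among solutions with a given bound. The lower limit of the right side as $R\to\infty$ is zero, because $\bar\beta=0$. The remaining assertions follow as in the previous proof.

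(ii) There is $\gamma>0$ such that $m(x)\ge ce^{2\gamma x}$. By mollification, choose a smooth function $B$ such that $B-\log m$, $B'$ and $B''$ are bounded. Choose $A\in C^2([0,\infty))$, positive for $x>0$, with
$$
A(x)=\int_0^x\frac{ds}{m(s)}\ \mbox{ near } x=0,\qquad A(x)=e^{\gamma x-B(x)/2}\ \mbox{ for } x\ge1 .
$$
Then $A$ is bounded, and $mA^2$ is comparable to $e^{2\gamma x}$ for $x\ge1$. Define $\theta$ and $V$ by $\theta(0)=0$ and
$$
\theta'=\frac1{mA^2}\int_0^xmA^2\,ds,\qquad V=(\theta')^2-\frac{A''+\beta A'}{A}.
$$
Near $x=0$ we have $A''+\beta A'=0$ and $\theta'=O(x)$. So $V$ is continuous and bounded on $[0,\infty)$. A direct computation shows that $\psi:=Ae^{i\theta}$ satisfies $\psi''+\beta\psi'+V\psi=i\psi$. Hence $u=A(x)\cos(t+\theta(x))$ is a bounded periodic solution of \eqref{p} with $f(x,u)=V(x)u$. \hfill$\Box$

\subsection{Optimality of the exponent}
We prove Theorem \ref{thm:I} (iii) by letting concentric layers collapse onto the origin. Let $f(u)=u-u^3$, $n:=N-1\ge1$ and $q(s):=\tanh(s/\sqrt2)$. Then $q''+f(q)=0$ and $f'(q)=bq'-2$, where $b:=3\sqrt2$.

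\subsubsection{A subsolution}
In the manner of Fife and McLeod \cite{FM}, put
$$
w:=q_1+q_2-1-\varepsilon,\qquad q_1:=q(r-\rho_1(t)),\quad q_2:=q(\rho_2(t)-r),
$$
where
$$
\varepsilon=\frac a{\rho_1^2},\qquad\rho_1'=-\frac n{\rho_1}+b\varepsilon,\qquad\rho_2'=-\frac n{\rho_2}-b\varepsilon .
$$
We claim that, for suitable $a$ and $L_0$, the function $w$ is a subsolution as long as $\rho_1\ge L_0$ and $\rho_2-\rho_1\ge3\log\rho_1$.

Let $q_i'$ denote $q'$ evaluated at the argument of $q_i$. Then $w_r=q_1'-q_2'\ge0$ at $r=0$, which is the correct sign for a subsolution. For $r>0$,
\begin{align*}
w_t-\Delta w-f(w)={}&nq_1'\Big(\frac1{\rho_1}-\frac1r\Big)+nq_2'\Big(\frac1r-\frac1{\rho_2}\Big)-\varepsilon'\\
&-b\varepsilon(q_1'+q_2')+f(q_1)+f(q_2)-f(w).
\end{align*}
The first two terms add up to at most $C\rho_1^{-2}$. For $r\ge\rho_1/2$ this holds because $|s|q'(s)$ is bounded. For $r<\rho_1/2$ it holds because $q_2'\le q_1'\le C/\rho_1$.

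The larger of $q_1,q_2$ equals $1-O(e^{-(\rho_2-\rho_1)/\sqrt2})=1-O(\rho_1^{-2})$. By the identity $f'(q)=bq'-2$, the second line is therefore at most $-2\varepsilon+C(\varepsilon^2+\rho_1^{-2})$. We fix $a$ large, and then $L_0$ so large that $\varepsilon$ is small and $\rho_1'\le-n/(2\rho_1)$. Then $\varepsilon'>0$, and the claim follows.

The same computation, with $\rho_2=\infty$ and $\rho_1$ frozen, shows that $w_0:=q(r-L_0)-a/L_0^2$ is a stationary subsolution. The solution $W$ starting from $w_0$ is nondecreasing in $t$ and in $r$. It converges to a radial stationary solution $\varphi$ with $\varphi(\infty)=1$. The function
$$
E:=\tfrac12(\varphi')^2-\tfrac14(1-\varphi^2)^2
$$
satisfies $E'=-n(\varphi')^2/r$ and $E(0)\le0=E(\infty)$. Hence $\varphi\equiv1$. We fix $\tau$ such that $W(\cdot,\tau)\ge0.9$.

\subsubsection{The solution}
Let $r_0=10$ and $r_{k+1}=r_k+12\log r_k$. Take a continuous radial function $u_0$ which equals $(-1)^k$ on $[r_k+1,r_{k+1}-1]$, is linear between these intervals, and equals $1$ for $r\le r_0+1$. Let $u$ be the solution starting from $u_0$.

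For large $k$, consider $w$ with $\rho_1(0)=r_k+4\log r_k$ and $\rho_2(0)=r_k+8\log r_k$. Then $w(\cdot,0)\le(-1)^ku_0$. Let $t_k$ be the time at which $\rho_1=L_0$. We have
$$
(\rho_1^2)'=-2n+\frac{2ab}{\rho_1},\qquad(\rho_2^2-\rho_1^2)'=-\frac{2ab(\rho_1+\rho_2)}{\rho_1^2},\qquad dt\le\frac{2\rho_1}n\,|d\rho_1| .
$$
Also $\rho_2\le\rho_1+C\sqrt{r_k\log r_k}$, since $\rho_2^2-\rho_1^2$ decreases. Integration gives
$$
2nt_k=r_k^2+8r_k\log r_k+O(r_k),\qquad\rho_2^2-\rho_1^2=8r_k\log r_k+O(r_k)\ \mbox{ on }[0,t_k].
$$
In particular $\rho_2-\rho_1\ge3\log\rho_1$ on $[0,t_k]$, so $(-1)^ku\ge w$ there. Moreover $t_{k+1}-t_k\to\infty$, and at least $c\sqrt T/\log T$ of the times $t_k$ lie below $T$.

Put $\gamma_k(t):=(\rho_1+\rho_2)/2$ for $t\le t_k$, and $\gamma_k(t):=\gamma_k(t_k)$ for $t_k\le t\le t_k+\tau$. As $k\to\infty$, we have $\min\gamma_k\to\infty$, and $(-1)^ku(r,t_k)\ge w_0(r)-o(1)$ for $r\le\frac34\rho_2(t_k)$. By comparison on a bounded time interval,
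$$
(-1)^ku(r,t_k+s)\ge W(r,s)-o(1)\qquad\mbox{for } r\le\gamma_k(t_k),\ 0\le s\le\tau .
$$
Hence, for large $k$, we have $(-1)^ku>0$ along $\gamma_k$, and $(-1)^ku(\cdot,t_k+\tau)\ge3/4$ on $[0,\gamma_k(t_k)]$.

The number of sign changes between two curves on which $u\neq0$ does not increase in time. The same is true between the origin and such a curve (cf.\ \cite{A}). So $u$ has one sign change between $\gamma_k$ and $\gamma_{k+1}$ up to time $t_k+\tau$. Consequently it has at most one in $[0,\gamma_{k+1}(t)]$ for $t_k+\tau\le t\le t_{k+1}+\tau$. In this time interval there is a time $s_k$ with $u(0,s_k)=1/2$.

The radial stationary solution with $\varphi(0)=1/2$ satisfies $|\varphi|\le1/2$, because $E$ is nonincreasing. By Sturm's comparison theorem it oscillates. Choose $\rho$ so that it has two sign changes in $(0,\rho)$. Then
$$
\liminf_{k\to\infty}\int_{s_k-1}^{s_k+1}\!\!\int_{B_\rho}u_t^2\,dx\,dt>0 .
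$$
Otherwise a subsequence of $u(\cdot,s_k)$ would converge to $\varphi$ in $B_\rho$ and would have two sign changes there. For large $k$, no time belongs to more than two of the intervals $(s_k-1,s_k+1)$. Summation over $k$ proves Theorem \ref{thm:I} (iii). \hfill$\Box$

\section{Time-Periodic Solutions without Symmetry}

\noindent{\it Proof of Theorem \ref{thm:III}}.
Let $\tau$ be a period of $u$, and let $L$ be a bound for $|f_u|$ on $\R^N\times[\inf u,\sup u]$. By parabolic estimates, $\nabla u$, $u_t$ and $\nabla u_t$ are bounded. Let $\bar u(x)$ be the time average of $u$, and put $w:=u-\bar u$. For $\varepsilon>0$ set
$$
\zeta(x):=e^{-\varepsilon\sqrt{1+|x|^2}},\qquad\|v\|^2:=\int_0^\tau\!\!\int_{\R^N}|v|^2\zeta\,dx\,dt .
$$
Note that $|\nabla\zeta|\le\varepsilon\zeta$.

Multiply the equation by $u_t\zeta$ and integrate over a period. Since $u_t$ has zero mean in time, we may replace $\nabla u$ by $\nabla w$ in the flux term:
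$$
\|u_t\|^2=-\iint u_t\,\nabla u\cdot\nabla\zeta=-\iint u_t\,\nabla w\cdot\nabla\zeta\le\varepsilon\|u_t\|\,\|\nabla w\| .
$$
Next multiply the equation by $w\zeta$. Terms independent of $t$ drop out, because $w$ has zero mean in time. This gives
$$
\|\nabla w\|^2=\iint\big(f(x,u)-f(x,\bar u)\big)w\zeta-\iint w\,\nabla w\cdot\nabla\zeta\le L\|w\|^2+\varepsilon\|w\|\,\|\nabla w\| .
$$
Hence $\|\nabla w\|\le(\sqrt L+\varepsilon)\|w\|$. By Wirtinger's inequality, $\|w\|\le\frac\tau{2\pi}\|u_t\|$. Altogether,
$$
\|u_t\|^2\le\varepsilon(\sqrt L+\varepsilon)\frac\tau{2\pi}\|u_t\|^2 .
$$
For small $\varepsilon$ this forces $u_t\equiv0$. \hfill$\Box$

\begin{remark}\rm
Proposition \ref{prop:flux} uses no boundary condition. So \eqref{main} also holds for bounded radial solutions outside a ball, with the Dirichlet or the Neumann condition. Our counting argument needs a single space variable, and we make no claim about nonradial solutions that are not periodic in time. We also do not know the correct power of the logarithm in \eqref{main}; Theorem \ref{thm:I} shows that it lies between $-1$ and $5/2$ when $N\ge2$.
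\end{remark}

\end{document}
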